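# Frobenius–Schur indicators in blocks with dihedral defect groups: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murray and Sambale classified the Frobenius–Schur indicators in real 2-blocks with dihedral defect groups. We give a short character-theoretic proof. It rests on a parity argument in one cyclic subgroup and a comparison with the centralizer of one involution. We also show that one family in Sambale's table does not exist.

## 1. The theorem

All blocks are 2-blocks of finite groups, and $\epsilon(\chi)$ is the Frobenius–Schur indicator of $\chi$.

**Theorem.** *Let $B$ be a real block of $G$ with dihedral defect group $D$ of order $2^d\ge 8$ and extended defect group $E$. Let $\epsilon_1,\dots,\epsilon_4$ be the indicators of its four characters of height $0$, in a suitable order. There is a unique family of $2^{d-3}$ $2$-conjugate characters of height $1$; let $\mu$ be their common indicator. The other $2^{d-3}-1$ characters of height $1$ have indicator $1$. The possibilities are as follows, and each occurs for every $d$ indicated.*

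| Class | Morita equivalent to the principal block of | $l(B)$ | $E$ | $\epsilon_1,\dots,\epsilon_4;\mu$ |
|---|---|---|---|---|
| 1A | $D$ | 1 | $D,\ D\times C_2$ | $1,1,1,1;1$ |
| | | | $D*C_4$ | $1,1,1,1;-1$ |
| | | | $D_{2^{d+1}}$ | $0,0,1,1;1$ |
| | | | $SD_{2^{d+1}}$ | $0,0,1,1;-1$ |
| | | | $C_{2^{d-1}}\rtimes C_2^2,\ d\ge4$ | $1,1,1,1;0$ |
| 2A | $\mathrm{PGL}(2,q)$, $(q-1)_2=2^{d-1}$ | 2 | $D,\ D\times C_2$ | $1,1,1,1;1$ |
| | | | $C_{2^{d-1}}\rtimes C_2^2,\ d\ge4$ | $1,1,1,1;0$ |
| 2B | $\mathrm{PGL}(2,q)$, $(q+1)_2=2^{d-1}$ | 2 | $D,\ D\times C_2$ | $1,1,1,1;1$ |
| 3A | $\mathrm{PSL}(2,q)$, $(q-1)_2=2^{d}$ | 3 | $D,\ D\times C_2$ | $1,1,1,1;1$ |
| | | | $D_{2^{d+1}}$ | $0,0,1,1;1$ |
| | | | $SD_{2^{d+1}}$ | $0,0,1,1;-1$ |
| 3K | $\mathrm{PSL}(2,q)$, $(q+1)_2=2^{d}$ | 3 | $D,\ D\times C_2$ | $0,0,1,1;1$ |
| | | | $D_{2^{d+1}}$ | $1,1,1,1;1$ |
| 3B | $A_7$, $d=3$ | 3 | $D,\ D\times C_2$ | $1,1,1,1;1$ |

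In $C_{2^{d-1}}\rtimes C_2^2$ the action is faithful.

**Previous work.** Murray [M3, Table 2] determined the indicators from $E$ and the decomposition matrix. His proof develops a theory of real subpairs, studies the components of the involution module and their vertices, and treats the possible groups $E$ in turn. It builds on his paper on cyclic and Klein four defect groups [M2]. Sambale [S, Theorem 1] started from Murray's table, excluded two families using [M2], and constructed examples. I know of no other proof.

**What is new.**

1. *A shorter proof.* We use neither Murray's table, nor the cyclic and Klein four cases, nor vertices or the involution module. Beyond general block theory, we quote only the facts in Section 2. These are also inputs to the earlier proof, and none of them concerns indicators. The main new point is Step 2, which finds the signs by one argument that is uniform in $E$ and in the Morita class.

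2. *A correction.* The table in [S, Theorem 1] has one more row: class 3A with $E\cong C_{2^{d-1}}\rtimes C_2^2$, $d\ge4$. It is asserted there that this row occurs. Step 4 shows that it never does, and Section 5 locates the error in the proposed example. Every other assertion of [S, Theorem 1] is proved here.

## 2. Quoted facts

Let $\mathcal O$ be a sufficiently large complete discrete valuation ring of characteristic $0$, with algebraically closed residue field $k$ of characteristic $2$. We identify a block $b$ with its idempotent over $k$. The complex conjugate block $\bar b$ is its image under inversion of group elements. For Brauer's main theorems, subpairs and the Brauer homomorphism $\mathrm{Br}$, see [L].

**Defect pairs** ([G1], [G2]; see [M3, §1]). Every real block $B$ has a *real defect class*. This is a real class $K$ of elements of odd order that lies in the support of $B$ and whose sum $K^+$ satisfies $\omega_B(K^+)\neq0$.

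Fix $g\in K$. Let $E$ be a Sylow 2-subgroup of $\{h\in G: g^h=g^{\pm1}\}$ and let $D=C_E(g)$. Then $D$ is a defect group, $E$ is called an extended defect group, and the *defect pair* $(D,E)$ is unique up to conjugacy. We have $E=D$ if $B$ is principal, and $|E:D|=2$ otherwise.

For $\chi\in\mathrm{Irr}(B)$ the number $|K|\chi(g)/\chi(1)$ is a unit, and $|K|_2=|G:D|_2$. Hence
$$\chi(g)\in 2^{h}\mathcal O^\times\quad\text{if $\chi$ has height $h$.}\tag{1}$$

**Dihedral blocks.** Write $D=\langle s,t\rangle$, where $S=\langle s\rangle$ has order $n=2^{d-1}$ and $t$ inverts $s$. Let $z$ be the involution in $S$ and $\xi$ the character of $S$ of order 2.

Fix a maximal $B$-subpair $(D,b_D)$. For $Q\le D$ let $(Q,b_Q)\le(D,b_D)$, and put $b_x=b_{\langle x\rangle}$. Every $B$-subsection is conjugate to some $(x,b_x)$. If $b_x$ has only one irreducible Brauer character $\varphi_x$, write $d^x_\chi$ for the generalized decomposition number $d^x_{\chi\varphi_x}$. The following facts are due to Brauer [B2]; see also [CP].

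**(D1)** The block $b_z$ has defect group $D$. For $Q=\langle z,t\rangle$ and $Q=\langle z,st\rangle$, the block $b_Q$ has defect group $Q$. Exactly $l(B)-1$ of these two groups have the property that $N_G(Q,b_Q)$ moves $z$.

**(D2)** $\mathrm{Irr}(B)$ consists of $\chi_1,\dots,\chi_4$ of height 0, and characters $\chi_\lambda=\chi_{\bar\lambda}$ of height 1, where $\lambda\in\mathrm{Irr}(S)$ and $\lambda^2\ne1$. For $1\ne x\in S$ we have $l(b_x)=1$ and
$$d^x_{\chi_i}=\eta_x\delta_i\ \ (i=1,2),\qquad d^x_{\chi_i}=\eta_x\delta_i\,\xi(x)\ \ (i=3,4),\qquad d^x_{\chi_\lambda}=\eta_x\bigl(\lambda(x)+\bar\lambda(x)\bigr).$$
Here $\delta_i$ and $\eta_x$ are signs, and $\eta_x$ depends only on $\langle x\rangle$. Two characters $\chi_\lambda$ are 2-conjugate exactly when their labels have the same order.

**(D3)** If $l(B)=1$, the generalized decomposition matrix has just two columns besides those with $x\in S$, namely $d^t$ and $d^{st}$. They are orthogonal, with entries $\pm1$ at the $\chi_i$ and $0$ at the $\chi_\lambda$.

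By (D2), the unique family of height 1 and size $2^{d-3}=n/4$ consists of the $\chi_\lambda$ with $\lambda$ faithful. We call it the *large family*.

**(D4)** (Erdmann, Macgregor [Mac, Theorem 2.1].) $B$ lies in one of the six Morita classes of the Theorem. Its decomposition matrix is recorded in the table below, where $\alpha,\beta,\gamma$ are the irreducible Brauer characters and each bracket is one character of height 0.

For $h$ of odd order, $\sum_\chi\chi(h)d^x_\chi=0$ for $1\neq x\in S$. A function on $S$ that vanishes off $1$ is a multiple of the regular character. So (D2) gives
$$\delta_1\chi_1+\delta_2\chi_2=\delta_3\chi_3+\delta_4\chi_4=\chi_\lambda\quad\text{on elements of odd order.}$$
This forces the following arrangement into *pairs* $\{\chi_1,\chi_2\}$ and $\{\chi_3,\chi_4\}$. The order of the two pairs is immaterial, since we may replace $\eta_x$ by $\eta_x\xi(x)$ and $\lambda$ by $\lambda\xi$.

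| Class | $\chi_\lambda$ | $\delta_1\chi_1+\delta_2\chi_2$ | $\delta_3\chi_3+\delta_4\chi_4$ |
|---|---|---|---|
| 1A | $2\alpha$ | $[\alpha]+[\alpha]$ | $[\alpha]+[\alpha]$ |
| 2A | $2\alpha+\beta$ | $[\alpha+\beta]+[\alpha]$ | $[\alpha+\beta]+[\alpha]$ |
| 2B | $\beta$ | $[\alpha+\beta]-[\alpha]$ | $[\alpha+\beta]-[\alpha]$ |
| 3A | $2\alpha+\beta+\gamma$ | $[\alpha+\beta+\gamma]+[\alpha]$ | $[\alpha+\beta]+[\alpha+\gamma]$ |
| 3K | $\beta+\gamma$ | $[\alpha+\beta+\gamma]-[\alpha]$ | $[\beta]+[\gamma]$ |
| 3B | $\beta$ | $[\alpha+\beta]-[\alpha]$ | $[\alpha+\beta+\gamma]-[\alpha+\gamma]$ |

## 3. Three lemmas

If $B$ is principal, its product with the defect zero block of $S_3$ is a block of $G\times S_3$ with the same Morita class and indicators, and with defect pair $(D,D\times C_2)$. So in Sections 3 and 4 we assume $|E:D|=2$.

The statements in this section are due to Murray ([M3, Proposition 4.1 and §2], [M1]). We give short direct proofs.

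**Lemma 1.** *We can choose $t$ and $e\in E\setminus D$ so that, with $y=et$, one of the following holds.*

| Type | $s^e$ | $e^2$ | $y^2$ | $E$ |
|---|---|---|---|---|
| (a) | $s^{-1}$ | $1$ | $1$ | $D\times C_2$ |
| (b) | $s^{-1}$ | $z$ | $1$ | $D*C_4$ |
| (c) | $s^{-1}$ | $1$ | $s$ | $D_{2^{d+1}}$ |
| (d) | $s^{-1}$ | $z$ | $s$ | $SD_{2^{d+1}}$ |
| (e) | $s^{-1}z$ | $1$ | $1$ | $C_n\rtimes C_2^2$, $n\ge8$ |

*The group $E$ interchanges the $D$-classes of $t$ and $st$ in types (c) and (d), and preserves them otherwise.*

*Proof.* Inversion is not a square in $\mathrm{Aut}(S)$, so all squares in $E$ lie in $S$. Multiplying by $t$ if necessary, we find $e\in E\setminus D$ such that either $s^e=s^{-1}$, or $n\ge8$ and $s^e=s^{-1}z$. Then $e^2\in C_S(e)=\langle z\rangle$.

In the first case, replacing $t$ by $ts^j$ multiplies $y^2$ by $s^{2j}$. So we can arrange $y^2\in\{1,s\}$.

In the second case $(es)^2=e^2z$, so we may assume $e^2=1$. Here $y^2\in C_S(y)=\langle s^2z\rangle$, and replacing $t$ by $ts^j$ multiplies $y^2$ by $(s^2z)^j$. So we can arrange $y^2=1$.

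Finally $y^t=y^{-1}e^2$ and $t^y=ty^2e^2$. These relations identify $E$ and prove the last assertion. ∎

**Lemma 2.** *We can choose $b_D$ so that the following hold for all $Q\le D$.*

(i) *$(b_Q)^r=\overline{b_{Q^r}}$ for all $r\in E\setminus D$.*

(ii) *If $C_E(Q)\not\le D$ and $b_Q$ has defect group $C_D(Q)$, then $b_Q$ is real with defect pair $(C_D(Q),C_E(Q))$.*

*Proof.* Let $R\le E$ with $R\not\le D$, and put $P=R\cap D$. Call $h\in G$ *$R$-real* if $P$ centralizes $h$ and $R\setminus P$ inverts it. For $r\in R\setminus P$, these elements are the fixed points of the anti-automorphism $\tau\colon h\mapsto(h^{-1})^r$ of $C_G(P)$. Note that $\tau^2=1$.

In characteristic 2, a $\tau$-invariant element of a group algebra has no fixed point in its support exactly when it has the form $u+u^\tau$. This gives:

$(*)$ *Let $v,w$ be $\tau$-invariant, with $w$ central. If the support of $vw$ contains an $R$-real element, then so does the support of $v$.*

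(i) Take $R=E$. The $E$-real element $g$ lies in the support of $\mathrm{Br}_D(B)$, which is a sum of blocks permuted by $\tau$. Two interchanged blocks have the same coefficient at $g$. So some $\tau$-invariant summand has $g$ in its support, and we take it as $b_D$. Conjugation and inversion preserve inclusion of subpairs, so (i) follows from the uniqueness of $b_Q$.

(ii) We first show, by induction on $|D:Q|$, that whenever $R=N_E(Q)\not\le D$, the support of $b_Q$ contains an $R$-real element. For $Q=D$ take $g$. Otherwise $P=N_D(Q)>Q$ and $R\le N_E(P)$. By induction the support of $b_P=\mathrm{Br}_P(b_Q)\,b_P$ contains an $R$-real element. Both factors are $\tau$-invariant by (i), so $(*)$ proves the claim.

Now assume the hypotheses of (ii), and put $L=C_G(Q)$, $P=C_D(Q)$ and $R=C_E(Q)$. By (i), $b_Q$ is real. By the claim, its support contains an $R$-real element. If $K_1$ is a real defect class of $b_Q$, then $b_Q=K_1^+w$ for some inversion-invariant $w\in Z(kL)$. Applying $\mathrm{Br}_P$ and then $(*)$ in $kC_L(P)$, we find an $R$-real element $h\in K_1$. Since $|C_L(h)|_2=|P|$, the pair $(P,R)$ is a defect pair of $b_Q$. ∎

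**Lemma 3.** *If $E\setminus D$ contains no involution, then $\sum_{\chi\in\mathrm{Irr}(B)}\epsilon(\chi)\chi(1)=0$.*

*Proof.* Let $\sum_h\beta_hh\in\mathcal OG$ be the block idempotent lifting $B$, and let $\Lambda$ be its block algebra. The inversion map $\sigma$ has trace $\sum_h\beta_{h^2}=\sum_\chi\epsilon(\chi)\chi(1)$ on $\Lambda$.

Let $\sigma$ act componentwise on $Y=\{(v,w)\in G\times G: v^{-1}w\in K\}$. If $(v,w)$ is fixed, then $v$ is an involution inverting $v^{-1}w\in K$, so $v$ has a conjugate in $E\setminus D$. Hence $\sigma$ acts freely on $Y$.

Multiplication by $K^+$ on $\mathcal OG$ factors $\sigma$-equivariantly through $\mathcal OY$, via $v\mapsto\sum_{w\in vK}(v,w)$ and $(v,w)\mapsto w$. It is invertible on $\Lambda$. So $\Lambda$ is a direct summand of a free $\mathcal O\langle\sigma\rangle$-module. It is therefore free, and the trace is $0$. ∎

## 4. Proof of the classification

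Choose $t$, $e$ and $b_D$ as in Lemmas 1 and 2.

### Step 1. The real characters

The numbers in (D2) and (D3) are real, so Lemma 2(i) gives
$$d^{\,x^e}_{\bar\chi}=d^{\,x}_\chi.\tag{2}$$

The $\chi_\lambda$ are distinguished by their entries at any generator of $S$. So $\chi_\lambda$ is real exactly when $\lambda+\bar\lambda$ agrees on $s$ and $s^e$. By Lemma 1, **the non-real $\chi_\lambda$ are precisely those of the large family in type (e).**

By (2), $\chi_i$ and $\bar\chi_i$ have the same entries at $s$ and at $z$. The product of these two entries is $\eta_s\eta_z$ on the first pair and $-\eta_s\eta_z$ on the second. So **complex conjugation preserves each pair.**

In class 1A, $\chi_i$ and $\bar\chi_i$ therefore agree in all columns with $x\in S$. They are equal exactly when they also agree at $t$ and $st$. In types (a), (b), (e) this always holds, by (2). In types (c), (d) it means $d^t_{\chi_i}=d^{st}_{\chi_i}$, which by the orthogonality in (D3) holds for exactly two $i$. Thus **in class 1A both pairs consist of real characters in types (a), (b), (e), and exactly one pair does in types (c), (d).**

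### Step 2. The signs

**Claim.** *Every real $\chi\in\mathrm{Irr}(B)$ outside the large family has indicator $1$. In types (a) and (c), $\mu=1$. If $z\in Z(G)$, then $\mu=-1$ in types (b) and (d).*

We use the classical principle that an odd multiplicity detects the indicator. Gow [G1] used arguments of this kind for characters of height 0.

Let $\chi\in\mathrm{Irr}(B)$ be real. Write its restriction to the cyclic group $\langle g\rangle\times S$ as $\sum_\psi m_\psi\psi$. For $\kappa\in\mathrm{Irr}(S)$ put $c_\kappa=\sum_{\psi|_S=\kappa}m_\psi\psi(g)\in\mathcal O$. Then
$$\chi(gx)=\sum_\kappa c_\kappa\,\kappa(x)\qquad(x\in S).$$
Conjugation by $t$ shows that $c_\kappa=c_{\bar\kappa}$. The key observation is:
$$\text{if $c_\kappa$ is a unit and $\kappa^e=\bar\kappa$, then }\ \epsilon(\chi)=\kappa(e^2).\tag{3}$$

Indeed, some $\psi$ above $\kappa$ has odd multiplicity, and $\psi^e=\bar\psi$ because $e$ inverts $g$. Let $V$ be a complex module affording $\chi$. It has a non-degenerate invariant bilinear form with $\langle w,v\rangle=\epsilon(\chi)\langle v,w\rangle$. This form pairs the eigenspace $V_\psi$ perfectly with $V_{\bar\psi}=eV_\psi$. So $[v,w]=\langle v,ew\rangle$ is non-degenerate on $V_\psi$, and
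$$[w,v]=\langle ew,e^2v\rangle=\kappa(e^2)\,\epsilon(\chi)\,[v,w].$$
As $\dim V_\psi$ is odd, this form is not alternating. This proves (3).

We now find a $\kappa$ for which $c_\kappa$ is a unit.

*Height 0.* We have $\chi(g)\equiv c_1+c_\xi\pmod 2$. By (1), $c_1$ or $c_\xi$ is a unit.

*Height 1.* Let $\chi=\chi_\lambda$ and $U=\{x\in S:\lambda(x)^4=1\}$. Then $\lambda+\bar\lambda$ vanishes on the generators of $U$. Since $|U|\ge4$, these are all the elements of order $|U|$ in $D$. So (D2) and Brauer's second main theorem give $\chi(gu)=0$ for every generator $u$ of $U$.

For $\theta\in\mathrm{Irr}(U)$, it follows that
$$C_\theta:=\sum_{\kappa|_U=\theta}c_\kappa=\frac1{|U|}\sum_{u\in U}\chi(gu)\,\bar\theta(u)$$
depends only on the restriction of $\theta$ to the subgroup $U^2$ of squares. Also $C_\theta=C_{\bar\theta}$. Each linear character of $U^2$ has two extensions to $U$, and the only real ones are $1$ and $\lambda|_{U^2}$. Hence
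$$\chi(g)=\sum_\theta C_\theta\equiv2\,(C_1+C_{\lambda|_U})\pmod4.$$
By (1), $C_1+C_{\lambda|_U}$ is a unit. So $c_\kappa$ is a unit for some $\kappa$ with $\kappa(z)\in\{1,\lambda(z)\}$.

Outside the large family we have thus found a unit $c_\kappa$ with $\kappa(z)=1$. In every type this implies $\kappa^e=\bar\kappa$ and $\kappa(e^2)=1$, so $\epsilon(\chi)=1$ by (3). In types (a) and (c) these two conditions hold for every $\kappa$, so $\mu=1$.

Finally let $z\in Z(G)$. Then $B=b_z$ is in class 1A, so all $\delta_i=1$. By Step 1 some $\chi_i$ is real. Its restriction to $S$ contains $1$ or $\xi$, so the scalar $z$ acts trivially on it, and $\eta_z=1$. By (D2), $z$ then acts as $-1$ in the large family, so only $\kappa$ with $\kappa(z)=-1$ occur there. In types (b) and (d), (3) gives $\mu=\kappa(z)=-1$. The claim is proved.

### Step 3. Comparison with $C_G(z)$

Put
$$a_1=\delta_1\epsilon(\chi_1)+\delta_2\epsilon(\chi_2),\qquad a_2=\delta_3\epsilon(\chi_3)+\delta_4\epsilon(\chi_4),\qquad \nu(x)=\sum_{\chi\in\mathrm{Irr}(B)}\epsilon(\chi)d^x_\chi.$$
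The characters of height 1 contribute $\eta_x\sum_{\lambda^2\ne1}\epsilon(\chi_\lambda)\lambda(x)$ to $\nu(x)$. For $x=s$, the terms for $\lambda$ and $\lambda\xi$ cancel. For $x=z$, the sum is $(n/2-2)-\mu n/2$ by Steps 1 and 2. Therefore
$$\nu(s)=\pm(a_1-a_2),\qquad \nu(z)=\pm\bigl(a_1+a_2-2+(1-\mu)\tfrac n2\bigr).$$

The class function $\sum_{\chi\in\mathrm{Irr}(G)}\epsilon(\chi)\chi$ counts square roots. So $\nu(x)$ is the coefficient of $\varphi_x$ in the function $h\mapsto|\{v\in G:v^2=xh\}|$ on the elements of odd order in $C_G(x)$. Every such $v$ centralizes $x$. Hence $\nu(s)$ and $\nu(z)$ are unchanged when $(G,B)$ is replaced by $(C_G(z),b_z)$. This is Brauer's observation [B1, (4A)].

The block $b_z$ is in class 1A, and it has defect pair $(D,E)$ by Lemma 2(ii). Steps 1 and 2 apply to it with the same $b_D$, since they need only $b_D^{\,e}=\bar b_D$. Marking its invariants by primes, we obtain:

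| Type | (a) | (b) | (c) | (d) | (e) |
|---|---|---|---|---|---|
| $a_1',a_2'$ in some order | $2,2$ | $2,2$ | $2,0$ | $2,0$ | $2,2$ |
| $\mu'$ | $1$ | $-1$ | $1$ | $-1$ | $0$ |

The comparison gives two equations:
$$|a_1-a_2|=|a_1'-a_2'|,\tag{4}$$
$$\bigl|a_1+a_2-2+(1-\mu)\tfrac n2\bigr|=a_1'+a_2'-2+(1-\mu')\tfrac n2.\tag{5}$$

*Height 0.* Class 1A is settled by Steps 1 and 2. These steps also show that a pair of characters with different degrees has indicators $1,1$, and that any pair has indicators $1,1$ or $0,0$. Writing $\varepsilon=\epsilon(\chi_3)=\epsilon(\chi_4)$, we read off from the table in Section 2:

| Class | 2A | 2B, 3B | 3A | 3K |
|---|---|---|---|---|
| $(a_1,a_2)$ | $(2,2)$ | $(0,0)$ | $(2,2\varepsilon)$ | $(0,2\varepsilon)$ |

Equation (4) now gives the following.

- In classes 2A, 2B and 3B, the type is (a), (b) or (e).
- In class 3A, $\varepsilon=0$ exactly in types (c) and (d).
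- In class 3K, $\varepsilon=1$ exactly in types (c) and (d).

*The large family.* In classes 1A, 2A and 3A, and in class 3K with type (c) or (d), we have $a_1+a_2=a_1'+a_2'\ge2$. Then (5) gives $\mu=\mu'$.

In the other cases $a_1+a_2=0$ and the type is (a), (b) or (e). Equation (5) becomes
$$\bigl|(1-\mu)\tfrac n2-2\bigr|=(1-\mu')\tfrac n2+2.$$
In type (b) the right side is $n+2$, which exceeds the left side. In type (e) the equation fails because $\mu=\mu'=0$. So the type is (a), and $\mu=1$ by Step 2.

All indicators are now as stated in the Theorem. It remains to exclude four combinations: 2A with (b), 3A with (b), 3A with (e), and 3K with (d).

### Step 4. The last exclusions

*Class 3K, type (d).* Here $E\setminus D$ contains no involution. All $\chi_i$ have indicator 1, and $\mu=-1$. Hence
$$\sum_{\chi\in\mathrm{Irr}(B)}\epsilon(\chi)\chi(1)=\sum_{i=1}^4\chi_i(1)-\chi_\lambda(1)=\chi_1(1)+\chi_2(1)>0.$$
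This contradicts Lemma 3.

*Types (b) and (e).* As in [S, Proposition 2], we consider four-subgroups. Put $c=ys^{n/4}\in E\setminus D$. In both types $c^2=z$. In type (b), $c$ centralizes $D$. In type (e), both $y$ and $s^{n/4}$ conjugate $st$ to $stz$, so $c$ centralizes $\langle z,st\rangle$.

Let $Q\le D$ be a four-group centralized by $c$. By (D1) and Lemma 2(ii), $b_Q$ has defect pair $(Q,Q\langle c\rangle)$. Every element of $Qc$ has square $z$. Since all defect pairs of $b_Q$ are conjugate under $C_G(Q)$, the element $z$ is determined by $(Q,b_Q)$. So $N_G(Q,b_Q)$ fixes $z$.

By (D1), $l(B)=1$ in type (b) and $l(B)\le2$ in type (e). This excludes the other three combinations and completes the classification. ∎

## 5. Existence

We use the construction of [S, Proposition 3]. Let $H$ have index 2 in $\hat H$, and let $E$ be a Sylow 2-subgroup of $\hat H$. Form $G=\langle g\rangle\rtimes\hat H$, where $g$ has order 3, $H$ centralizes $g$, and $\hat H\setminus H$ inverts $g$.

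Let $b_0$ be the principal block of $H$. Then $B=b_0(g+g^{-1})$ is the sum of two $G$-conjugate blocks of $H\times\langle g\rangle$. So it is a real block of $G$ that is Morita equivalent to $b_0$. As $1$ lies in the support of $b_0$, the class $\{g,g^{-1}\}$ is a real defect class of $B$. Thus $B$ has defect pair $(E\cap H,E)$.

By Dirichlet's theorem, the groups $H$ naming the Morita classes exist for every $d$ indicated.

- For $E=D$, take the principal block of $H$ itself.
- For type (a), take $\hat H=H\times C_2$.
- For class 1A, take $(H,\hat H)=(D,E)$.
- For type (c) in classes 3A and 3K, take $(H,\hat H)=(\mathrm{PSL}(2,q),\mathrm{PGL}(2,q))$.

Two rows remain. For $m\ge3$ choose a prime $p\equiv1+2^{m-1}\pmod{2^m}$ and put $q=p^2$, so that $(q-1)_2=2^m$. Let $\zeta\in\mathbb F_q^\times$ have order $2^m$, and consider the following maps of the projective line:
$$w\colon x\mapsto\zeta x,\qquad t\colon x\mapsto x^{-1},\qquad f\colon x\mapsto x^p.$$
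Then $\langle w,t\rangle$ and $\langle w^2,t\rangle$ are Sylow 2-subgroups of $\mathrm{PGL}(2,q)$ and $\mathrm{PSL}(2,q)$ respectively. The involution $f$ commutes with $t$, and $w^f=wz$, where $z=w^{2^{m-1}}$.

- For class 2A with type (e), take $m=d-1$, $H=\mathrm{PGL}(2,q)$ and $\hat H=H\langle f\rangle$. Then $E=\langle w\rangle\rtimes\langle t,f\rangle$, with faithful action.
- For class 3A with type (d), take $m=d$, $H=\mathrm{PSL}(2,q)$ and $\hat H=H\langle y\rangle$, where $y=wf$. Then $y^2=w^2z$ generates $\langle w^2\rangle$, and $y^t=y^{-1}z$. So $E=\langle y,t\rangle$ is semidihedral.

This completes the proof of the Theorem. ∎

**Remark.** For the row excluded in Step 4, [S] proposes $\hat H=\mathrm{PSL}(2,q)\langle f\rangle$. But $f$ centralizes $w^2$ and $t$, so this group has Sylow 2-subgroup $D\times C_2$. Choosing $p\equiv3\pmod4$ gives the same result, with $ft$ in place of $f$.
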